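\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}

\title{Small diameter decompositions and planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many subgraphs of diameter at most $d$ are needed to partition all but $\epsilon n^2$ edges of an $n$-vertex graph? Fox and Sudakov proved that in the worst case the answer is $\Theta(n)$ for $d=2$ and fixed $\epsilon<1/4$, is $\Theta(\epsilon^{-2})$ for $d=3$ and $\epsilon\ge n^{-1/2}$, and is $\Theta(\epsilon^{-1})$ for $d=4$ and $\epsilon\ge n^{-1}$. We give a short proof of their theorem in its full range. Most of the original proof is an analysis of a sparse random graph, which gives the lower bound for $d=3$. We replace it by an explicit construction, whose analysis rests on the elementary fact that the projective plane over a prime field has no proper subplane.
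\end{abstract}

\section{Introduction}

A graph has {\it diameter} at most $d$ if any two of its vertices are joined by a path with at most $d$ edges. We identify a set of edges with the graph formed by these edges and their endpoints. Distances in a subgraph are always measured inside that subgraph.

Splitting a graph into a few pieces of small diameter is a basic task in distributed computing; see Linial and Saks \cite{LS} for partitions of the vertex set. This paper concerns partitions of the edge set in which a small number of edges may be discarded.

\begin{definition}
We write $P(n,\epsilon,d)$ for the least $k$ with the following property: from every $n$-vertex graph one can discard at most $\epsilon n^2$ edges and partition the rest into at most $k$ sets, each of diameter at most $d$.
\end{definition}

If $\epsilon n^2\ge\binom n2$, then all edges can be discarded. We therefore assume throughout that $0<\epsilon n^2<\binom n2$, in which case the complete graph shows that $P(n,\epsilon,d)\ge1$.

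Polcyn and Ruci\'nski \cite{PR} deduced from the regularity lemma that $P(n,\epsilon,4)$ has an upper bound independent of $n$. Fox and Sudakov \cite[Theorem 1]{FS} then found the order of magnitude of $P(n,\epsilon,d)$ for $d=2,3,4$. We state their theorem with the constants that our proof gives.

\begin{theorem}[Fox and Sudakov]\label{main}\leavevmode\\
(a) If $\epsilon<1/4$, then $\frac{(1-4\epsilon)^2}{64}\,n\le P(n,\epsilon,2)\le n$.\\
(b) If $\epsilon\ge n^{-1/2}$, then $2^{-15}\epsilon^{-2}\le P(n,\epsilon,3)\le\epsilon^{-2}$.\\
(c) If $\epsilon\ge n^{-1}$, then $2^{-7}\epsilon^{-1}\le P(n,\epsilon,4)\le\frac12\epsilon^{-1}$.
\end{theorem}

The difficult part is the lower bound in (b). The proof in \cite{FS}, which is the only earlier one we know, blows up a random bipartite graph with $t$ vertices in each class and edge probability $1/(4\sqrt t)$. One then has to show that all subgraphs of diameter $3$ in this random graph have $O(\sqrt t)$ edges. This takes six properties of the edge distribution, three structural claims which locate an almost dominating vertex on each side of such a subgraph, and a final count of the exceptional edges.

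We blow up the incidence graph of the points and non-vertical lines of $\F_p^2$ instead, where $p$ is prime. In a subgraph of diameter $3$, any two points are joined by a line and any two lines meet. Such a subgraph is thus a possibly degenerate subplane of the projective plane $\PG(2,p)$. It is not the whole plane, so it is degenerate, and hence it has only $O(p)$ edges. The full argument is given in Lemmas \ref{quad} and \ref{plane}, and uses neither probability nor asymptotic estimates.

The geometric ingredients are classical, and our contribution is to apply them to this problem. The graph is the $C_4$-free graph of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. The link between projective planes and bipartite graphs of diameter $3$ and girth $6$ is standard \cite[Chapter 5]{GR}. Lemma \ref{quad} is the M\"obius net construction; see \cite{H} and \cite[Chapter 3]{D} for background on subplanes. From \cite{FS} we keep the use of blow-ups, the argument for (a), and the idea of greedily removing unions of short walks or balls of radius $2$. We also shorten the two greedy arguments by avoiding a summation over dyadic ranges of the density. This lowers the constants in the upper bounds of (b) and (c) from $50$ and $16$ to $1$ and $1/2$. Our constants in the corresponding lower bounds are smaller than those in \cite{FS}, and we have not tried to improve them.

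The next section proves Theorem \ref{main}, with one subsection for each value of $d$, and a few remarks follow in the final section. We write $e(G)$ for the number of edges of $G$. The only nontrivial result we quote is Bertrand's postulate: for every real $x\ge1$ there is a prime in $[x,2x]$.

\section{Proof of Theorem \ref{main}}

\subsection{Partitioning into subgraphs of diameter 2}

Order the vertices and assign each edge to its earlier endpoint. This partitions the edges into at most $n$ stars, so $P(n,\epsilon,2)\le n$.

For the lower bound, put $\gamma=1/4-\epsilon$. We must show that $P(n,\epsilon,2)\ge\gamma^2n/4$, so we may assume $n>4/\gamma^2\ge64$. Let $K$ be the complete bipartite graph with $n$ vertices and $\lfloor n^2/4\rfloor$ edges, and delete each edge independently with probability $\gamma$. By Markov's inequality, the probability that more than $\gamma n^2/2$ edges are deleted is at most $1/2$. The probability that some vertex set spans at least $n/\gamma$ edges of $K$ and loses none of them is at most $2^n(1-\gamma)^{n/\gamma}\le(2/e)^n<1/2$. Fix an outcome $G$ for which neither event occurs. Then
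$$e(G)\ge\frac{n^2-1}{4}-\frac{\gamma n^2}{2}\ge\epsilon n^2+\frac{\gamma n^2}{4}.$$
A subgraph of $G$ of diameter at most $2$ contains every edge of $K$ on its vertex set, because vertices in opposite classes are at odd distance. It therefore has fewer than $n/\gamma$ edges. So at least $(\gamma n^2/4)/(n/\gamma)=\gamma^2n/4$ parts are needed, which proves Theorem \ref{main}(a). \qed

\subsection{Partitioning into subgraphs of diameter 3}

The upper bound comes from repeated use of the following version of \cite[Lemma 4]{FS}.

\begin{lemma}\label{walks}
A graph with $n$ vertices and $xn^2>0$ edges has a subgraph of diameter at most $3$ with at least $x^3n^2/2$ edges.
\end{lemma}

\begin{proof}
Repeatedly remove a vertex of degree less than $xn$. Fewer than $xn^2$ edges are lost, so a nonempty subgraph of minimum degree at least $xn$ survives. Fix a vertex $u$ in it. At least $(xn)^3$ walks of length $3$ start at $u$, and at least $x^3n^2$ of them end at the same vertex $v$, possibly $u$ itself. Let $H$ be the union of these walks from $u$ to $v$. Any two vertices of $H$ lie on a closed walk of length $6$ in $H$, so $H$ has diameter at most $3$. Each of the walks is determined by its oriented middle edge, so $2e(H)\ge x^3n^2$.
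\end{proof}

Starting from any $n$-vertex graph, remove the edges of a subgraph given by Lemma \ref{walks} for as long as more than $\epsilon n^2$ edges remain. Suppose this takes $k\ge1$ steps, and let $x_in^2$ be the number of edges just before step $i$. For $i<k$ we have $0<x_{i+1}\le x_i(1-x_i^2/2)$, and so
$$x_{i+1}^{-2}\ge x_i^{-2}(1+x_i^2)=x_i^{-2}+1.$$
Since $x_1\le1$, it follows that $k\le x_k^{-2}<\epsilon^{-2}$. This is the upper bound in Theorem \ref{main}(b).

\medskip

We turn to the lower bound. Let $p$ be a prime. Recall that the points and lines of $\PG(2,p)$ are the one- and two-dimensional subspaces of $\F_p^3$. We write $(x,y)$ for the point $[x:y:1]$, and the remaining points form the line at infinity. Call a set $X$ of points {\it closed} if, whenever two distinct lines each contain at least two points of $X$, their common point is in $X$.

\begin{lemma}\label{quad}
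If a closed set $X$ in $\PG(2,p)$ contains four points, no three of them collinear, then $|X|>p$.
\end{lemma}

\begin{proof}
Vectors representing three of the points form a basis, and we can rescale them so that their sum represents the fourth. So we may assume that the four points are $(0,0)$, $(1,1)$, $h=[1:0:0]$ and $v=[0:1:0]$. Here $h$ lies on all horizontal lines and $v$ lies on all vertical lines. The lines $y=0$, $y=1$, $y=x$ and the line at infinity each contain two of the four points. In particular, the last two lines meet in a point $s\in X$, which lies on all lines of slope $1$.

Suppose $(i,0)\in X$. The line through $(i,0)$ and $s$ meets $y=1$ at $(i+1,1)$, so this point is in $X$. The line through $(i+1,1)$ and $v$ meets $y=0$ at $(i+1,0)$, so this point is in $X$ too. By induction, $X$ contains the $p$ points $(0,0),(1,0),\dots,(p-1,0)$, and it also contains $h$.
\end{proof}

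Let $\Gamma_p$ be the bipartite graph whose vertices are the $p^2$ points of $\F_p^2$ and the $p^2$ lines $y=ax+b$ with $a,b\in\F_p$, each line being adjacent to its $p$ points. It has $2p^2$ vertices and $p^3$ edges.

\begin{lemma}\label{plane}
Every subgraph $H$ of $\Gamma_p$ of diameter at most $3$ has fewer than $3p$ edges.
\end{lemma}

\begin{proof}
Let $X$ be the set of points of $H$ and $Y$ its set of lines. Two vertices in the same class are at even distance in $H$, so they have a common neighbor in $H$. That is, any two points of $X$ lie on a line of $Y$, and any two lines of $Y$ meet in a point of $X$. Hence $X$ is closed in $\PG(2,p)$. Moreover, the points of $X$ have distinct first coordinates, as no line of $Y$ is vertical, and the lines of $Y$ have distinct slopes, as they meet in $\F_p^2$. Thus $|X|\le p$ and $|Y|\le p$.

Suppose two lines of $Y$ each contain at least three points of $X$. On each of them choose two points of $X$ other than the intersection point. No three of the four chosen points are collinear, contradicting Lemma \ref{quad}. So all lines of $Y$, with at most one exception, have degree at most $2$ in $H$. Therefore $e(H)\le p+2(p-1)<3p$.
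\end{proof}

It remains to pass to a graph with $n$ vertices. The next lemma does this, and will be used again for $d=4$.

\begin{lemma}\label{blowup}
Let $F$ be a graph with $f\le n$ vertices and $m\ge8\epsilon f^2>0$ edges, in which every subgraph of diameter at most $d$ has at most $b$ edges. Then $P(n,\epsilon,d)\ge m/(2b)$.
\end{lemma}

\begin{proof}
Let $r=\lfloor n/f\rfloor\ge n/(2f)$. Replace each vertex of $F$ by $r$ copies and each edge by the $r^2$ edges between the copies of its endpoints. Add isolated vertices to obtain a graph $G$ on $n$ vertices. It has $mr^2\ge2\epsilon n^2$ edges, so at least $mr^2/2$ of them cannot be discarded. The map sending each copy to its original takes walks to walks. Hence it takes an edge set of diameter at most $d$ in $G$ onto an edge set of diameter at most $d$ in $F$. Each part therefore has at most $br^2$ edges, and at least $m/(2b)$ parts are needed.
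\end{proof}

Now let $\epsilon\ge n^{-1/2}$. We may assume $\epsilon\le1/64$, since otherwise $2^{-15}\epsilon^{-2}<1$. Choose a prime $p$ with $\frac1{64\epsilon}\le p\le\frac1{32\epsilon}$. Then $2p^2\le\epsilon^{-2}\le n$ and $p^3\ge8\epsilon(2p^2)^2$. By Lemma \ref{plane}, we can apply Lemma \ref{blowup} with $F=\Gamma_p$ and $b=3p$, which gives
$$P(n,\epsilon,3)\ge\frac{p^3}{6p}=\frac{p^2}{6}\ge2^{-15}\epsilon^{-2}.$$
This proves Theorem \ref{main}(b). \qed

\subsection{Partitioning into subgraphs of diameter 4}

As long as the current graph has more than $\epsilon n^2$ edges, it has a vertex $v$ whose neighborhood $S$ has more than $2\epsilon n$ vertices. Remove all current edges that meet $S$, and let them be the next part. This part includes the edges from $v$ to $S$, so each of its vertices is within distance $2$ of $v$, and its diameter is at most $4$. The vertices of $S$ are now isolated, so the sets $S$ from different steps are disjoint. Hence there are at most $1/(2\epsilon)$ steps, which gives the upper bound.

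For the lower bound, let $\epsilon\ge n^{-1}$. We may assume $\epsilon\le1/32$, since otherwise $2^{-7}\epsilon^{-1}<1$. Let $F$ be a matching with $t=\lfloor\frac1{32\epsilon}\rfloor\ge\frac1{64\epsilon}$ edges. Then $2t\le n$ and $t\ge8\epsilon(2t)^2$, and a connected subgraph of $F$ has at most one edge. Lemma \ref{blowup} gives $P(n,\epsilon,4)\ge t/2\ge2^{-7}\epsilon^{-1}$. This proves Theorem \ref{main}(c). \qed

\section{Concluding remarks}

The bound in Lemma \ref{plane} is almost attained. The union of the paths of length $3$ in $\Gamma_p$ from the point $(0,1)$ to the line $y=0$ has diameter at most $3$ and has $3(p-1)$ edges. Fox and Sudakov determined the corresponding maximum asymptotically for their random bipartite graph. We do not reprove that result, since Theorem \ref{main} no longer depends on it.

For $n^{-1/2}\le\epsilon\le1/64$, our blow-up of $\Gamma_p$ has at least $2\epsilon n^2$ edges, and each of its subgraphs of diameter at most $3$ has at most $3pr^2\le n^2/p^3\le2^{18}\epsilon^3n^2$ edges. A graph with these properties is the base case of the induction by which \cite{FS} obtains a lower bound of order $\epsilon^{-k}$ for $k$-uniform hypergraphs. So $\Gamma_p$ can replace the sparse random graph there as well.

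\end{document}
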